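# Mullins' thermal grooving problem for every groove angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mullins (1957) modelled the groove that forms where a grain boundary meets an initially flat surface by a nonlinear fourth-order boundary value problem. A self-similar solution was known to exist only for small groove angles. We prove that for every angle $\beta\in(0,\pi/2)$ there is exactly one self-similar graph solution. It is asymptotically stable under small Lipschitz perturbations of the initial surface, and its depth is bounded independently of $\beta$.

## 1. Introduction

Let $I=[0,\infty)$. For the graph of a function $u$, the arclength derivative of the curvature is
$$\mathcal J[u]=\frac{u_{xxx}}{(1+u_x^2)^2}-\frac{3u_xu_{xx}^2}{(1+u_x^2)^3}.$$
Mullins' problem [M] is surface diffusion with a contact angle condition and a no-flux condition:
$$u_t+\partial_x\mathcal J[u]=0,\qquad u_x(0,t)=\tan\beta,\qquad \mathcal J[u](0,t)=0,\qquad u(\cdot,0)=u_0. \tag{1}$$
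Here $2\sin\beta$ is the ratio of grain boundary energy to surface energy. A *solution* is continuous on $I\times[0,\infty)$, with $u_t$ and $\partial_x^ku$ ($k\le4$) continuous on $I\times(0,\infty)$.

Mullins took $u_0=0$. The problem is then invariant under $u\mapsto u^L=L^{-1}u(L\,\cdot,L^4\,\cdot)$. Its self-similar solutions are the functions
$$\bar u(x,t)=\lambda U(x/\lambda),\qquad \lambda=(4t)^{1/4},$$
where
$$\partial_x\mathcal J[U]=xU_x-U,\quad U_x(0)=\tan\beta,\quad \mathcal J[U](0)=0,\quad \lim_{x\to\infty}U(x)/x=0. \tag{2}$$
We call a solution $U\in C^4(I)$ of (2) a *$\beta$-profile*. Profiles are smooth.

### Previous results

Mullins solved the linearization of (1) at zero slope. Robertson [R] computed nonlinear profiles numerically. The rigorous results are perturbative.

- Asai and Giga [AG] constructed a stable self-similar solution for small $\beta$, with the no-flux condition replaced by $u_{xxx}(0,t)=0$.
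- Asai and Kohsaka [AK] treated the true no-flux condition for small $\beta$.
- Giga and Katayama [GK] have the strongest result known to me. In any dimension and for any $\beta$, they prove global existence and locally uniform convergence to self-similar solutions, provided the initial slope is uniformly close to $\tan\beta$. For Mullins' flat surface this again requires small $\beta$.

In each case uniqueness is obtained in a small ball of a function space. On the whole space, small self-similar solutions were constructed by Koch and Lamm [KL] and proved stable by Du and Yip [DY].

### New results

**Theorem 1.** For every $\beta\in(0,\pi/2)$ there is exactly one $\beta$-profile $U_\beta$. It decays exponentially together with all its derivatives. Its curvature is at most $1+\pi/6$ in absolute value, and $0<-U_\beta(0)<2.6$.

The uniqueness statement assumes no smallness and no decay beyond (2). The last bound shows that the groove depth is less than $4t^{1/4}$ for every angle. Mullins' linear formula, $\frac2\pi\Gamma(\frac34)\,t^{1/4}\tan\beta$, diverges as $\beta\to\pi/2$.

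For stability we use scaled Hölder norms, as in [GGK, GK]. For non-integer $\mu>0$, let $C^{\mu,\mu/4}$ be the parabolic Hölder space of bounded functions in which $\partial_t$ counts as four space derivatives. Put
$$\|F\|_{\mu,a}=\sup_{L>0}L^{-a}\|F(L\,\cdot,L^4\,\cdot)\|_{C^{\mu,\mu/4}(I\times[1/2,1])},\qquad \|F\|_*=\|F\|_{7/2,0}.$$

**Theorem 2.** Let $\beta\in(0,\pi/2)$, and let $\bar u$ be the self-similar solution with profile $U_\beta$. There are $\varepsilon_0,\rho,C>0$ such that the following holds for every Lipschitz function $u_0$ with $\|\partial_xu_0\|_\infty\le\varepsilon_0$.

(a) Problem (1) has exactly one global solution with $\|u_x-\bar u_x\|_*\le\rho$. It satisfies $\|u_x-\bar u_x\|_*\le C\|\partial_xu_0\|_\infty$.

(b) If $u_0(x)/x\to0$ as $x\to\infty$, then $\lambda^{-1}u(\lambda\,\cdot,t)\to U_\beta$ in $C^4_{\rm loc}(I)$ as $t\to\infty$.

(c) If $u_0$ is bounded, then $\|\lambda^{-1}u(\lambda\,\cdot,t)-U_\beta\|_{C^1(I)}=O(t^{-1/200})$ as $t\to\infty$.

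We have not optimized the rate. Both theorems concern graphs in Mullins' original one-dimensional setting.

### Method

We use the scheme of Du and Yip [DY], which builds on [KL, AG, GGS]. Scale-invariant bounds give compactness, equi-decay makes the convergence global, and uniqueness in a scale-invariant ball identifies the limit. We apply it both to rescalings of one solution and to families of profiles with varying angle. The second application yields a continuity method in $\beta$, in the spirit of the construction of large self-similar Navier–Stokes flows in [JS].

In [DY], both the bounds and the uniqueness come from smallness of the slope. We replace smallness by explicit estimates valid for every profile (Section 2). These show that an $L^2$ norm of the integrated linearized perturbation grows no faster than $t^{0.485}$, while the critical rate is $t^{1/2}$ (Section 3). Sections 4 and 5 then carry out the scheme.

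## 2. Estimates for all profiles

Let $U$ be a $\beta$-profile with $0\le\beta<\pi/2$, and put $d=-U(0)$. Parametrize its graph by arclength as $\gamma(s)=(x(s),y(s))$, $s\ge0$. A prime denotes $d/ds$. Let $\theta\in(-\pi/2,\pi/2)$ be the tangent angle, and set
$$\kappa=\theta',\quad j=\kappa',\quad r=|\gamma|,\quad \tau=x\cos\theta+y\sin\theta,\quad g=x\sin\theta-y\cos\theta .$$
Then $\tau^2+g^2=r^2$, and (2) gives
$$\kappa'=j,\qquad j'=g,\qquad g'=\tau\kappa,\qquad \tau'=1-\kappa g, \tag{3}$$
with $j(0)=0$, $g(0)=d\cos\beta$ and $\tau(0)=-d\sin\beta$. Define
$$P=\tau+\kappa j,\qquad M=\tfrac12j^2-\kappa g,\qquad J=\int_0^\infty j^2\,ds.$$
By (3),
$$(r^2+\kappa^2)'=2P,\qquad P'=1+j^2,\qquad M'=-\tau\kappa^2. \tag{4}$$
The first two identities are the convexity formula of Rybka and Wheeler [RW]. Step 1 of Lemma 4 adapts their use of it.

**Lemma 3.** Suppose $U\not\equiv0$. At a point where $r>0$, the numbers $\kappa,j,g$ are neither all nonnegative nor all nonpositive. Consequently, for $s>0$,
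$$P>0\ \text{ and }\ \tau\le0\quad\Longrightarrow\quad\tau'>1. \tag{5}$$

*Proof.* If $\kappa,j,g$ vanish at one point, they vanish identically by (3). The graph is then a ray from the origin, so $U\equiv0$ by (2).

Let $\varphi\in[-\pi/2,\pi/2]$ be the polar angle of $\gamma$, and let $\alpha=\theta-\varphi\in(-\pi,\pi)$. Then $g=r\sin\alpha$ and $\varphi'=g/r^2$. With $q=\sin\alpha/\alpha>0$,
$$\alpha'=\kappa-(q/r)\alpha,\qquad \kappa'=j,\qquad j'=rq\,\alpha .$$
An integrating factor removes the term $-(q/r)\alpha$ and leaves a cyclic linear system with positive coefficients. So if $\alpha,\kappa,j$ are nonnegative and not all zero at some point, they are positive afterwards. Then $\kappa$ is positive and increasing, which contradicts $|\theta|<\pi/2$. The nonpositive case is symmetric.

Finally, $P>0$ and $\tau\le0$ give $\kappa j>0$. Hence $\kappa g<0$, and $\tau'>1$. ∎

**Lemma 4 (equi-decay).** We have $J<\infty$ and
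$$|\kappa|\le\pi/6+\sqrt{2J}. \tag{6}$$
If $|d|\le\Lambda$ and $J\le\Lambda$, then
$$|y|+|\theta|+|\kappa|+|j|+|g|\le Ce^{-cs},$$
where $C,c>0$ depend only on $\Lambda$.

*Proof.* We may assume $U\not\equiv0$.

*Step 1.* If $J=\infty$, then (4) gives $(r^2+\kappa^2-s^2)/s\to\infty$. Since $r\le s+|d|$, this forces $\kappa^2\to\infty$, which contradicts $|\theta|<\pi/2$. So $J<\infty$. Next,
$$\theta(s+6)-\theta(s)=6\kappa(s)+\int_0^6(6-\sigma)j(s+\sigma)\,d\sigma .$$
The Cauchy–Schwarz inequality gives (6). From now on, constants depend only on $\Lambda$.

*Step 2.* We have $P\ge s-|d|$ and $|\tau|\le s+|d|$. By (5), there is $S=S(\Lambda)$ with $\tau>0$ on $[S,\infty)$. On $[0,S]$ the quantities $r,g,j,\kappa,M$ are bounded by a constant.

On $[S,\infty)$ the function $M$ is nonincreasing. It is also nonnegative there. Otherwise $\kappa g$ would eventually be bounded below by a positive number. By (6), $j'=g$ would then stay away from zero, contradicting $j\in L^2$.

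At a positive local maximum of $j^2$ in $(S,\infty)$ we have $g=0$, so $j^2=2M\le2M(S)$. Since $j\in L^2$, it follows that $|j|\le C$ everywhere. Therefore
$$|\tau-s|=|P-\kappa j-s|\le C.$$

*Step 3.* For large $s$ put $h=s^{-1/3}\le1$ and $k(z)=\kappa(s+hz)$, $0\le z\le1$. Then $k_{zzz}=h^3\tau k$, with $\frac12\le h^3\tau\le2$. Hence
$$\|k\|_{C^2}\le C(\|k\|_{L^2}+\|k_{zzz}\|_{L^2})\le C\|k\|_{L^2}.$$
Scaling back gives
$$M(s)\le(h^{-2}\kappa^2+j^2+h^2g^2)(s)\le C\int_s^{s+h}\tau\kappa^2=C\big(M(s)-M(s+h)\big).$$
Thus $M(s+1)\le(1-1/C)M(s)$. So $M$ decays exponentially, and by the same display so do $\kappa,j,g$.

The angle $\theta$ therefore converges exponentially. Its limit is $0$, because $U(x)/x\to0$. Finally, $y\cos\theta=x\sin\theta-g$ decays as well. ∎

Differentiating (3) shows that all derivatives of $U$ decay exponentially.

**Lemma 5.** The only $0$-profile is $U\equiv0$. If $\beta>0$, then $d>0$ and
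$$J+(1-\sin\beta)\,d<\tfrac12,\qquad \kappa^2\le(1+\pi/6)^2<\tfrac73. \tag{7}$$

*Proof.* Let
$$\ell=\int_0^\infty(1-\cos\theta)\,ds=\int_0^\infty\Big(\sqrt{1+U_x^2}-1\Big)dx.$$
We have $(P-x)'=j^2+1-\cos\theta$, and $P-x\to0$ by Lemma 4. Hence
$$J+\ell=d\sin\beta. \tag{8}$$
For $\beta=0$ this gives $U\equiv0$. For $\beta>0$ it gives $d>0$.

Let $R=7/5$, $m(x)=(1-x/R)_+$ and $a(x)=x^{-1}\int_0^xm$. Thus $a=1-x/(2R)$ for $x\le R$, and $a=R/(2x)$ for $x\ge R$. The function $a$ is $C^{1,1}$, and
$$a+xa_x=m,\qquad \int_0^\infty a_{xx}^2\,dx=\frac1{5R^3}.$$
Since $j_x=xU_x-U$, we have $(aU+a_xj)_x=mU_x+a_{xx}j$. Integrating, and using $j(0)=0$,
$$d=\int_0^\infty(mU_x+a_{xx}j)\,dx.$$
Now $mU_x+\sqrt{1-m^2}\le\sqrt{1+U_x^2}$ and $\int j^2dx\le J$. With (8), we obtain
$$\begin{aligned}
J+(1-\sin\beta)d=d-\ell&\le\int_0^R\big(1-\sqrt{1-m^2}\big)dx+\sqrt{\frac{J}{5R^3}}\\
&=\Big(1-\frac\pi4\Big)R+\sqrt{\frac{J}{5R^3}}\ \le\ 0.301+0.27\sqrt J .
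\end{aligned}$$
If $J\ge\frac12$, the right side is at most $(0.602+0.27\sqrt2)J<J$, which is impossible. So $J<\frac12$, and then the right side is less than $\frac12$. The curvature bound follows from (6). ∎

**Lemma 6.** Let $\beta>0$. Then $\kappa(0)<0$, and there is $s_1>0$ such that $\tau<0$ on $[0,s_1)$ and $\tau>0$ on $(s_1,\infty)$. On $[0,s_1]$ we have $0\le\theta\le\beta$. Moreover $M\ge0$ everywhere, and $d<2.6$.

*Proof.* *Up to the first zero of $\tau$.* Since $j(0)=0$ and $g(0)>0$, Lemma 3 gives $\kappa(0)<0$. Since $\tau(0)<0$ and $\tau\to\infty$, the function $\tau$ has a first zero $s_1$.

While $\kappa\le0$ and $\tau\le0$, the function $g$ is nondecreasing, so $g>0$, and $j>0$ for $s>0$. A first zero of $\kappa$ in $(0,s_1]$ would therefore contradict Lemma 3. Hence
$$\kappa<0,\quad j>0,\quad g>0\qquad\text{on }(0,s_1].$$
In particular $\theta\le\beta$ there. The identity $x=\tau\cos\theta+g\sin\theta$ gives $\theta\ge0$ there.

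*There is no other zero.* Let $(0,s_2)$ be the maximal interval on which $\kappa<0<j$, so $s_1<s_2\le\infty$. Write $T=(\cos\theta,\sin\theta)$ and $N=(-\sin\theta,\cos\theta)$. As in the classical Tait–Kneser theorem, consider the centre of curvature $\zeta=\gamma+N/\kappa$. It satisfies
$$\zeta'=-(j/\kappa^2)N,\qquad \zeta(s_1)=-\big(g+1/|\kappa|\big)N\big|_{s_1},\qquad \tau=\zeta\cdot T.$$
For $s_1\le\sigma<s<s_2$ we have $0<\theta(\sigma)-\theta(s)<\pi$. Hence
$$-N(\sigma)\cdot T(s)=\sin(\theta(\sigma)-\theta(s))>0.$$
Integrating $\zeta'$ from $s_1$ to $s$ gives
$$\tau(s)\ge\big(g(s_1)+1/|\kappa(s_1)|\big)\sin\big(\theta(s_1)-\theta(s)\big)>0.$$
If $s_2<\infty$, this inequality extends to $s=s_2$. There $\kappa j=0$, so $P(s_2)=\tau(s_2)>0$. Then $P>0$ on $[s_2,\infty)$, and (5) prevents $\tau$ from returning to zero.

*The sign of $M$.* By (4), $M$ increases on $[0,s_1]$ from $M(0)=-\kappa(0)g(0)>0$. It then decreases to $0$. So $M\ge0$.

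*The depth.* On $[0,s_1]$ we have $\tau'\ge1$, so $|\tau|\ge s_1-s$. The function $k=-\kappa$ is positive and concave there, so $k(s)\ge k(0)(s_1-s)/s_1$. Also $k'(0)=0$, $k''(0)<0$ and $k'''=-|\tau|k$. Taylor's formula gives
$$0<k(s_1)\le k(0)-\int_0^{s_1}\frac{(s_1-s)^2}{2}|\tau|k\,ds\le k(0)\Big(1-\frac{s_1^4}{10}\Big).$$
Thus $s_1<1.8$. Since $M=\frac32j^2-(\kappa j)'$, we have $\int_0^\infty M\,ds=\frac32J$. As $-\kappa g\le M$ and $M\ge0$,
$$d\sin\beta=\int_0^{s_1}(1-\kappa g)\,ds\le s_1+\tfrac32J.$$
With (7), this gives $d<s_1+\frac12+\frac12J<2.6$. ∎

For profiles $U,V$ with self-similar solutions $\bar u,\bar v$, define
$$\operatorname{dist}(U,V)=\|\bar u_x-\bar v_x\|_*.$$
By Lemma 4 this is a finite metric.

**Lemma 7 (compactness).** Let $U_n$ be $\beta_n$-profiles with $\beta_n\to\beta\in[0,\pi/2)$. Then a subsequence converges in this metric to a $\beta$-profile.

*Proof.* By Lemma 5 we may assume $\beta_n>0$. The numbers $d_n$, $J_n$ and $\kappa_n(0)$ are bounded. Along a subsequence, the solutions of
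$$(x,y,\theta,\kappa,j)'=(\cos\theta,\ \sin\theta,\ \kappa,\ j,\ x\sin\theta-y\cos\theta)$$
therefore converge in $C^\infty_{\rm loc}$. The limit has $x\ge0$ and $|\theta|\le\pi/2$, and it inherits the uniform decay of Lemma 4.

We must exclude vertical tangents. Suppose $|\theta(s_*)|=\pi/2$. Then $s_*>0$ is an extremum of $\theta$, so $\kappa=0$ and $j\sin\theta\le0$ at $s_*$. For large $n$ we have $|\theta_n(s_*)|>\beta_n$, so $\tau_n(s_*)>0$ by Lemma 6. Hence $y\sin\theta=\tau\ge0$ at $s_*$. Together these give $yj\le0$ at $s_*$.

On the other hand, the differential equation gives
$$\big(yj-\kappa\sin\theta-\tfrac12xy^2\big)'=-\big(\kappa^2+\tfrac32y^2\big)\cos\theta.$$
Integrating over $[s_*,\infty)$,
$$(yj)(s_*)=\tfrac12(xy^2)(s_*)+\int_{s_*}^\infty\big(\kappa^2+\tfrac32y^2\big)\cos\theta\,ds>0 .$$
The inequality is strict because $\theta$ passes from $\pm\pi/2$ to $0$. This is a contradiction.

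So the limit is the graph of a $\beta$-profile $U$, and $\sup|\theta|<\pi/2$. By equi-decay, $\theta_n\to\theta$ uniformly, so the slopes of the $U_n$ are uniformly bounded. Equi-decay and (3) now show that $(1+x)^i\partial_x^k(U_n-U)\to0$ uniformly for all $i,k$. Hence $\operatorname{dist}(U_n,U)\to0$. ∎

## 3. The linearized flow

In Sections 3 and 4 we fix a $\beta$-profile $U$, with $0\le\beta<\pi/2$, and its self-similar solution $\bar u$. Constants $C$ may depend on $U$.

As in [GK], we write perturbations as derivatives $F_x$. This turns the no-flux condition into $F(0,t)=0$. Define
$$\mathcal LF=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\mathcal J[\bar u+\epsilon F_x]=\sum_{k=2}^4\lambda^{k-4}A_k(x/\lambda)\,\partial_x^kF .$$
Here $A_4=(1+U_x^2)^{-2}$ is bounded below by a positive constant. The functions $A_4-1$, $A_3$, $A_2$ decay exponentially with all their derivatives.

In this section $\theta,\kappa,j$ and $ds$ refer to the graph of $\bar u(\cdot,t)$. Let $D=\cos\theta\,\partial_x$ be the arclength derivative, and let $g=Dj$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(ds)$. After scaling, Lemmas 5 and 6 give
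$$\kappa^2\le\tfrac73\lambda^{-2},\qquad\|j\|^2\le\tfrac12\lambda^{-3},\qquad\kappa g\le\tfrac12j^2,\qquad\kappa|_{x=0}\le0. \tag{9}$$

**Lemma 8.** Suppose $Z=Z_{xx}=0$ at $x=0$. Suppose also that $Z_t$ and $\partial_x^kZ$ ($k\le4$) are continuous and decay exponentially in $x$, locally uniformly in $t>0$. Then
$$\frac12\frac d{dt}\|Z\|^2+\frac1{100}\|D^2Z\|^2\le\frac{0.485}{t}\|Z\|^2+\langle Z,Z_t+\mathcal LZ\rangle. \tag{10}$$

*Proof.* We first compute $\mathcal L$. Let $\delta$ denote the variation at fixed $x$ in the direction $v=Z_x$. Put $n=v\cos\theta=DZ$ and $p=v\sin\theta$. Then
$$\delta\theta=\cos\theta\,Dv=Dn+\kappa p,\qquad \delta D=-\sin\theta\,(Dv)D=(\kappa n-Dp)D.$$
So $\delta^\perp=\delta-pD$ satisfies $\delta^\perp\theta=Dn$ and $\delta^\perp(D\psi)=D(\delta^\perp\psi)+\kappa nD\psi$ for any quantity $\psi$. Applying this to $\psi=\theta$ and then to $\psi=\kappa$ gives
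$$\mathcal LZ=\delta^\perp j+pg=D^4Z+D(\kappa^2DZ)+(\kappa j+g\tan\theta)DZ .$$

Since $\bar u_t=-g/\cos\theta$, the length element evolves by
$$\partial_t(ds)=\big(\kappa g-D(g\tan\theta)\big)ds.$$
At $x=0$, the condition $Z_{xx}=0$ means $D^2Z=-\kappa\tan\beta\,DZ$. We integrate by parts, using $Z(0,t)=0$. The terms containing $g\tan\theta$ cancel, and we get
$$\begin{aligned}
\frac12\frac d{dt}\|Z\|^2={}&\langle Z,Z_t+\mathcal LZ\rangle-\|D^2Z\|^2+\kappa\tan\beta\,(DZ)^2\big|_{x=0}\\
&+\int\kappa^2(DZ)^2\,ds+\int\big(\tfrac12j^2+\kappa g\big)Z^2\,ds .
\end{aligned}$$

By (9), the boundary term is nonpositive. Because $Z$ vanishes at both ends of $I$,
$$\sup Z^2\le\|Z\|\,\|DZ\|,\qquad\|DZ\|^2\le\|Z\|\,\|D^2Z\|. \tag{11}$$
By (9) and (11), the sum of the two integrals is at most
$$\begin{aligned}
\tfrac73\lambda^{-2}\|DZ\|^2+\tfrac12\lambda^{-3}\|Z\|\|DZ\|
&\le\tfrac{31}{12}\lambda^{-2}\|Z\|\|D^2Z\|+\tfrac14\lambda^{-4}\|Z\|^2\\
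&\le0.99\,\|D^2Z\|^2+1.94\,\lambda^{-4}\|Z\|^2 .
\end{aligned}$$
The last step uses $(31/24)^2/0.99<1.69$. Since $\lambda^4=4t$, this proves (10). ∎

We use two facts from the Schauder theory of Solonnikov [S, Chapter IV] for the problem
$$F_t+\mathcal LF=f,\qquad F=F_{xx}=0\ \text{ at }x=0. \tag{12}$$

**(S1)** Let $0<t_1<t_2$, and let $f\in C^{3/2,3/8}(I\times[t_1,t_2])$ vanish near $t=t_1$. Then (12) has a unique solution in $C^{11/2,11/8}(I\times[t_1,t_2])$ with $F(\cdot,t_1)=0$.

**(S2)** Every solution in $C^{11/2,11/8}(I\times[\frac14,1])$ satisfies
$$\|F\|_{C^{11/2,11/8}(I\times[1/2,1])}\le C\big(\|f\|_{C^{3/2,3/8}(I\times[1/4,1])}+\|F\|_{L^\infty(I\times[1/4,1])}\big).$$

The theory applies because, on these time intervals, the equation is uniformly parabolic and its coefficients are bounded with all derivatives. The complementing condition also holds. Indeed, the decaying solutions of the frozen resolvent equation are combinations of $e^{-\mu_1x}$ and $e^{-\mu_2x}$ with $\mu_1^2=-\mu_2^2\ne0$, and only the zero combination satisfies both boundary conditions.

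For $\nu\in\{0,\frac1{50}\}$ define the Banach spaces
$$X_\nu=\{F:\ \|F\|_{11/2,\,2-\nu}<\infty,\ \ F=F_{xx}=0\text{ at }x=0\},\qquad Y_\nu=\{f:\ \|f\|_{3/2,\,-2-\nu}<\infty\}.$$

**Proposition 9.** For both values of $\nu$, the map $\partial_t+\mathcal L:X_\nu\to Y_\nu$ is an isomorphism. The two inverses agree on $Y_0\cap Y_{1/50}$.

*Proof.* The map is bounded, by the form of the coefficients. Let $F\in X_\nu$ solve (12).

*Step 1: a uniformly local $L^2$ bound.* For $x_0\ge0$ put
$$\omega(x)=\operatorname{sech}(x-x_0)+\operatorname{sech}(x+x_0),\qquad Z=\omega F.$$
We have $|\partial_x^k\omega|\le C_k\omega$ uniformly in $x_0$, and $\omega_x(0)=0$. So $Z$ satisfies the hypotheses of Lemma 8. For $t\le1$,
$$Z_t+\mathcal LZ=\omega f+\sum_{i=0}^3b_i\,\partial_x^iZ,\qquad|b_i|\le Ct^{-(3-i)/4},\quad|\partial_xb_3|\le Ct^{-1/4}.$$
Pair the sum with $Z$, and integrate the term $i=3$ by parts once. There is no boundary term, and the $x$-derivative of $ds/dx$ is $O(t^{-1/4})$. Using (11) and $|Z_{xx}|\le C(|D^2Z|+t^{-1/4}|DZ|)$, we find
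$$\begin{aligned}
\Big|\Big\langle Z,\sum_ib_i\partial_x^iZ\Big\rangle\Big|
&\le Ct^{1/4}\big(t^{-1}\|Z\|^2+t^{-1/2}\|Z_x\|^2+\|Z_{xx}\|^2\big)\\
&\le Ct^{1/4}\big(t^{-1}\|Z\|^2+\|D^2Z\|^2\big).
\end{aligned}$$
By (10), there is therefore $t_0>0$, depending only on $U$, such that
$$\frac12\frac d{dt}\|Z\|^2\le\frac{0.49}t\|Z\|^2+\|Z\|\,\|\omega f\|\qquad(0<t\le t_0).$$
We have $\|Z(t)\|=O(t^{1/2-\nu/4})$, and $\frac12-\frac\nu4\ge0.495$. Hence $t^{-0.49}\|Z(t)\|\to0$ as $t\to0$. Gronwall's inequality gives
$$\|Z(t)\|\le C\|f\|_{Y_\nu}\int_0^t(t/\sigma)^{0.49}\sigma^{-1/2-\nu/4}\,d\sigma\le C\|f\|_{Y_\nu}\qquad(t\le t_0).$$

The rescaled function $F_L=L^{\nu-2}F(L\,\cdot,L^4\,\cdot)$ solves (12) with a right side of the same $Y_\nu$ norm. Applying the last bound with $Lt_0^{-1/4}$ in place of $L$, we get
$$\sup_{L>0}\ \sup_{0<t\le1}\ \sup_{x_0\ge0}\|F_L(\cdot,t)\|_{L^2(x_0,x_0+1)}\le C\|f\|_{Y_\nu}. \tag{13}$$

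*Step 2: the full norm.* For $0<\eta\le1$ and each fixed time,
$$\sup|F_L|\le\eta\sup|\partial_xF_L|+\eta^{-1/2}\sup_{x_0}\|F_L\|_{L^2(x_0,x_0+1)}.$$
Let $K(L_0)$ be the supremum over $L\le L_0$ of $\|F_L\|_{C^{11/2,11/8}(I\times[1/2,1])}$. By (S2) and (13),
$$K(L_0)\le C\eta K(L_0)+C\eta^{-1/2}\|f\|_{Y_\nu}.$$
Choose $\eta$ small and let $L_0\to\infty$. This gives $\|F\|_{X_\nu}\le C\|f\|_{Y_\nu}$. In particular the map is injective.

*Step 3: existence.* Given $f\in Y_\nu$, put $f_n=\psi(nt)f$, where $\psi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then $\|f_n\|_{Y_\nu}\le C\|f\|_{Y_\nu}$.

By (S1) there is a global solution $F_n$ with right side $f_n$ that vanishes for small $t$. Each $K(L_0)$ is finite for $F_n$, so Steps 1 and 2 apply and give $\|F_n\|_{X_\nu}\le C\|f\|_{Y_\nu}$. By the Arzelà–Ascoli theorem, a subsequence converges locally to a solution in $X_\nu$. The functions $F_n$ do not depend on $\nu$, so the inverses agree. ∎

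## 4. The nonlinear problem near a profile

**Proposition 10.** There are $\varepsilon_0,\rho,C>0$, depending on $U$, with the following property. Suppose
$$\varepsilon:=\|\partial_xu_0\|_\infty+|\tan\tilde\beta-\tan\beta|\le\varepsilon_0 .$$
Then problem (1) with angle $\tilde\beta$ has exactly one solution with $\|u_x-\bar u_x\|_*\le\rho$. It satisfies
$$\|u_x-\bar u_x\|_*\le C\varepsilon,\qquad|u(x,t)-u_0(x)|\le Ct^{1/4}. \tag{14}$$
If $\tilde\beta=\beta$ and $u_0$ is bounded, then for $t\ge1$
$$t^{-1/4}\|(u-\bar u)(\cdot,t)\|_\infty+\|(u_x-\bar u_x)(\cdot,t)\|_\infty\le C(u_0)\,t^{-1/200}. \tag{15}$$

*Proof.* *Removing the data.* Let $h$ be the result of applying $e^{-t\partial_x^4}$ to the even extension of $u_0$. Fix $\chi\in C_c^\infty(I)$ with $\chi(x)=x^2/2$ near $0$. Put
$$H(x,t)=\int_0^xh(z,t)\,dz+(\tan\tilde\beta-\tan\beta)\,\lambda^2\chi(x/\lambda).$$
At $x=0$ we have $H=0$ and $H_{xx}=\tan\tilde\beta-\tan\beta$. The time derivative of the integral is $-h_{xxx}$. The kernel of $e^{-t\partial_x^4}$ is a rescaled Schwartz function of integral one, so
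$$\|H_{xx}\|_*+\|H_t\|_{Y_0}\le C\varepsilon,\qquad|H_x-u_0|\le C\varepsilon t^{1/4}. \tag{16}$$

We seek $u=\bar u+H_x+F_x$, with $F\in X_0$ satisfying
$$F_t+H_t+\mathcal J[u]-\mathcal J[\bar u]=0. \tag{17}$$
Differentiating (17) in $x$ gives the equation in (1). Evaluating (17) at $x=0$ gives the no-flux condition. The angle and initial conditions follow from $F\in X_0$ and the properties of $H$.

*Existence.* Let $\mathcal R(v_x)$ be the remainder in the first-order Taylor expansion of $\mathcal J[\bar u+v]$ at $v=0$. Then (17) reads
$$F=-(\partial_t+\mathcal L)^{-1}\big(H_t+\mathcal LH+\mathcal R(H_{xx}+F_{xx})\big). \tag{18}$$
The flux $\mathcal J[u]$ is a smooth function of $(u_x,u_{xx},u_{xxx})$, and $\mathcal J[u^L]=L^2\mathcal J[u](L\,\cdot,L^4\,\cdot)$. Apply Taylor's formula in the algebra $C^{3/2,3/8}$ on each rescaled time slab. For $\|p\|_*,\|q\|_*\le1$ this gives
$$\|\mathcal R(p)-\mathcal R(q)\|_{Y_\nu}\le C(\|p\|_*+\|q\|_*)\,\|p-q\|_{7/2,-\nu}. \tag{19}$$
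By Proposition 9, (16) and (19), there is $\rho_1>0$ such that, for all small $\varepsilon$, the right side of (18) is a $\frac12$-contraction of the ball $\|F\|_{X_0}\le\rho_1$. It maps $0$ to an element of norm at most $C\varepsilon$. So its fixed point, and the Picard iterates $F_n$ starting from $0$, have norm at most $C\varepsilon$. This proves existence and (14).

*Uniqueness.* Let $u$ be any solution with $\|u_x-\bar u_x\|_*\le\rho\le1$. Put $F=\int_0^x(u-\bar u)\,dz-H$. Then $F$ satisfies (17), and $F=F_{xx}=0$ at $x=0$. It follows that
$$\|F_{xx}\|_*+\|F_t\|_{Y_0}\le C(\rho+\varepsilon).$$
Both $F$ and $F_x$ tend to $0$ pointwise as $t\to0$. Integrating $F_t$ and $F_{tx}$ in time bounds $t^{-1/2}|F|$ and $t^{-1/4}|F_x|$ by $C(\rho+\varepsilon)$. Hence $\|F\|_{X_0}\le C(\rho+\varepsilon)$.

Choose $\rho$, and then $\varepsilon_0$, so that $C(\rho+\varepsilon_0)\le\rho_1$ and $C\varepsilon_0\le\rho$. Then $F$ is the fixed point found above.

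*The rate.* Let $\tilde\beta=\beta$, let $u_0$ be bounded, and let $\nu=1/50$. Kernel estimates give
$$\|H_x\|_\infty+\|H_{xx}\|_{7/2,-1}+\|H_t\|_{3/2,-3}\le C\|u_0\|_\infty.$$
Since $\min(1,L^{-1})\le L^{-\nu}$, this and (16) show that $\|H_{xx}\|_{7/2,-\nu}$ and $\|H_t\|_{Y_\nu}$ are finite. By Proposition 9 and (19),
$$\|F_{n+1}\|_{X_\nu}\le C(u_0)+C\varepsilon\|F_n\|_{X_\nu}.$$
After decreasing $\varepsilon_0$, the iterates are bounded in $X_\nu$, so $F\in X_\nu$. Thus $|F_x|\le C(u_0)t^{(1-\nu)/4}$ and $|F_{xx}|\le C(u_0)t^{-\nu/4}$. This proves (15). ∎

## 5. Proofs of the theorems

*Proof of Theorem 1.* Fix $\beta\in[0,\pi/2)$. The set of $\beta$-profiles is compact by Lemma 7. It is discrete by the uniqueness in Proposition 10. So it is a finite, possibly empty, set $\{U^1,\dots,U^{n(\beta)}\}$. Let $\rho_i$ be the radius that Proposition 10 assigns to $U^i$. We show that $n(\beta)$ is locally constant.

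Let $\tilde\beta\in[0,\pi/2)$ be close to $\beta$. Apply Proposition 10 at $U^i$ with $u_0=0$ to obtain a solution $u$. Each rescaling $u^L$ solves the same problem and lies in the same ball. Hence $u^L=u$ for all $L$, and $u(\cdot,\frac14)$ is a $\tilde\beta$-profile. Its distance from $U^i$ is at most $C|\tan\tilde\beta-\tan\beta|$. For $\tilde\beta$ close to $\beta$, these $n(\beta)$ profiles are distinct.

By Lemma 7, if $\tilde\beta$ is close enough to $\beta$, then every $\tilde\beta$-profile lies within distance $\rho_i$ of some $U^i$. In particular there is none if $n(\beta)=0$. By the uniqueness in Proposition 10, every $\tilde\beta$-profile is one of those just constructed. Hence $n(\tilde\beta)=n(\beta)$.

By Lemma 5, $n(0)=1$. Since $[0,\pi/2)$ is connected, $n\equiv1$. The decay, curvature and depth bounds are given by Lemmas 4, 5 and 6. ∎

*Proof of Theorem 2.* Parts (a) and (c) are Proposition 10 with $U=U_\beta$ and $\tilde\beta=\beta$.

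Part (b) is the blow-down argument of [DY]. The rescalings $u^L$ solve (1) with initial data $L^{-1}u_0(L\,\cdot)$, which tend to $0$ locally uniformly as $L\to\infty$. The bounds (14) are scale invariant, so they hold for every $u^L$ with its own initial data.

By the Arzelà–Ascoli theorem and the equation, every sequence $L_k\to\infty$ has a subsequence along which $u^{L_k}$ converges locally uniformly on $I\times(0,\infty)$, together with its time derivative and four space derivatives. The limit $u^\infty$ satisfies
$$|u^\infty|\le Ct^{1/4},\qquad \|u^\infty_x-\bar u_x\|_*\le\rho.$$
So $u^\infty$ solves (1) with zero initial data, and part (a) gives $u^\infty=\bar u$. The whole family therefore converges to $\bar u$. Since $u^\lambda(x,\frac14)=\lambda^{-1}u(\lambda x,t)$, this proves (b). ∎
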